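# Sharp control conditions for zeroth order pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christianson, Wang and Wang proved control estimates for zeroth order operators on surfaces with Morse–Smale dynamics, and deduced that forced waves stay bounded when the attractors are damped. We remove the assumptions on the dimension and on the structure of the flow, and obtain necessary and sufficient conditions. For real principal symbols we characterize the control estimate at every Sobolev order. For damped operators, the control condition says that every ray meets the damping or runs into the zero section in finite time. When it holds at all energies, we prove the optimal decay rate $t^{-k}$ with a loss of $k$ derivatives. On a surface, one undamped attracting cycle produces growth of order at least $\sqrt t$.

## 1. Results

### 1.1. Setting and previous work

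Let $M$ be a closed manifold of dimension $n$ with a smooth positive density, and fix a metric having this density as its volume. Put $\Lambda=(1-\Delta)^{1/2}$ and $\|u\|_s=\|\Lambda^su\|$, where $\|\cdot\|$ is the $L^2$ norm. Inner products are linear in the first argument. We write $\Psi^m$ for classical pseudodifferential operators. Throughout,
$$\mathbf P=P-iB,\qquad P,B\in\Psi^0\text{ self-adjoint},\qquad p=\sigma(P),\qquad b=\sigma(B)\ge0 .$$
Let $b_{\rm sub}$ be the subprincipal symbol of $B$. The main example is multiplication by a function $0\le\chi\in C^\infty(M)$, for which $b=\chi$ and $b_{\rm sub}=0$.

Given $X\in\Psi^0$ and $s\in\mathbb R$, the *control estimate* asserts that, for some $\delta,C>0$,
$$\|u\|_s\le C\big(\|Xu\|_s+\|(\mathbf P-\omega)u\|_{s+1}+\|u\|_{s-1}\big)\tag{E}$$
for all $u\in C^\infty(M)$, $|\operatorname{Re}\omega|\le\delta$ and $\operatorname{Im}\omega\ge0$. By interpolation, the last term may be replaced by any $\|u\|_{-N}$.

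Christianson, Wang and Wang [CWW] work under the following assumption.

**(MS)** $n=2$, zero is a regular value of $p$, and the flow induced by $|\xi|H_p$ on $\{p=0\}\subset S^*M$ is Morse–Smale without fixed points.

They prove (E) in two cases:

- $X$ is elliptic somewhere on every attracting cycle, and $s$ is above a pointwise threshold on the repelling cycles.
- $X$ is elliptic somewhere on every repelling cycle, and $s$ is below a pointwise threshold on the attracting cycles.

For $\mathbf P=P-i\chi$ they deduce that the solution of $(i\partial_t-\mathbf P)u=f\in C^\infty$, $u(0)=0$, is bounded in $L^2$, provided every attracting cycle is damped and $0$ is not an eigenvalue.

To my knowledge these are the best previous results on control and localized damping for such operators. The undamped problem was studied by Colin de Verdière and Saint-Raymond [CS] and by Dyatlov and Zworski [DZ1]. Colin de Verdière [C] extended it to higher dimensions, assuming a global escape function. Under the same assumption, Frantz and Wrochna [FW] treat a small elliptic viscosity.

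### 1.2. The control estimate

A *ray* is a maximal integral curve $z(t)=(x(t),\xi(t))$, $T_-<t<T_+$, of $H_p$ in $T^*M\setminus0$. We denote this flow by $\Phi_t$. The function $|\xi(t)|$ is Lipschitz, so a finite endpoint $T_\pm$ means that the ray runs into the zero section.

A ray is *free* if $p=b=\sigma(X)=0$ along all of it. Its *weight* is
$$w(t)=|\xi(t)|^{2s+1}\exp\Big(-2\int_0^tb_{\rm sub}(z(t'))\,dt'\Big).$$
We consider two conditions.

**(S)** On every free ray, $w$ is unbounded on $(T_-,0]$.

**(N)** On every free ray and for every $\varepsilon\ge0$, the function $e^{-2\varepsilon t}w(t)$ is unbounded on $(T_-,T_+)$.

Our converse statements use the following property of a ray, or ray segment, on which $b=0$.

**(L)** There is a Lagrangian subspace of $T_{z(0)}T^*M$ on which the Hessians of all the functions $b\circ\Phi_t$ vanish.

Property (L) is automatic in the following cases.

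- The Hessian of $b$ vanishes along the ray. This includes $b\equiv0$, and $b=\chi$ whenever $\{\chi=0\}$ is the closure of its interior.
- $n=2$ and $H_p$ is not radial along the ray. Indeed, each $b\circ\Phi_t$ vanishes on the cone over the ray near $z(0)$, and this cone is Lagrangian by Euler's identity.

In particular, **under (MS) every free ray satisfies (L)**.

**Theorem 1.** Let $n$, $\mathbf P$, $X$ and $s$ be arbitrary.

(a) (S) implies (E).

(b) If the free rays satisfy (L), then (E) implies (N).

(c) If $b\equiv0$, then (E) is equivalent to (N).

We do not assume that $0$ is a regular value of $p$.

**Corollary 2.** Let $\mathbf P=P-i\chi$, and suppose that the free rays satisfy (L).

(i) For $s>-\frac12$, (E) holds if and only if every free ray has $T_+<\infty$.

(ii) For $s=-\frac12$, (E) holds if and only if there is no free ray.

(iii) For $s<-\frac12$ and $\chi=0$, (E) holds if and only if no free ray is defined for all $t\in\mathbb R$.

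The "if" statements do not require (L).

**Comparison under (MS).** Let $\gamma$ be a cycle. Over one turn around $\gamma$, $|\xi|$ is multiplied by a number $e^{\ell_\gamma}$. By [DZ1, Lemma 2.1], $\ell_\gamma>0$ for attracting cycles and $\ell_\gamma<0$ for repelling cycles. The weight is multiplied by $e^{2\ell_\gamma(s-s_\gamma)}$, where
$$s_\gamma=-\frac12+\frac1{\ell_\gamma}\int_{\text{one turn}}b_{\rm sub}\,dt .$$
Invariant measures are carried by the cycles. Hence, by Lemma 6 below, (S) says exactly that
$$s>s_\gamma\text{ on free repelling cycles},\qquad s<s_\gamma\text{ on free attracting cycles}.$$
The number $s_\gamma$ is an average of $|\xi|b_{\rm sub}/H_p|\xi|-\frac12$, whose supremum or infimum is the threshold in [CWW]. Thus Theorem 1(a) contains their Theorem 1. It also gives the following new information in their setting.

- The averaged thresholds are sharp. The estimate fails at $s=s_\gamma$ for every free cycle, because $w$ is then bounded. It fails for all $s\ge s_\gamma$ if that cycle is attracting, because $T_->-\infty$ and $e^{-2t}w$ is bounded.
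- Suppose $b\equiv0$ and $X$ is elliptic somewhere on every attracting cycle. The free rays then lie over repelling cycles, and (N) reduces to $s\ne s_\gamma$ for those cycles. So (E) holds for **all but finitely many** $s$. For self-adjoint $\mathbf P$ it holds for every $s\neq-\frac12$, whereas [CWW] requires $s>-\frac12$.

### 1.3. The damped evolution

Now let $\mathbf P=P-i\chi$, $U(t)=e^{-it\mathbf P}$ and $\mathcal N_\lambda=\ker_{L^2}(\mathbf P-\lambda)$ for $\lambda\in\mathbb R$. Consider
$$(i\partial_t-\mathbf P)u=e^{-i\lambda t}f,\qquad u(0)=0.\tag{1}$$
Call a ray *undamped* if $\chi$ vanishes along all of it. The control condition at energy $\lambda$ is:

**(G$_\lambda$)** Every undamped ray in $\{p=\lambda\}$ has $T_+<\infty$.

**Theorem 3.** Assume (G$_0$). Then $\mathcal N_0$ is a finite-dimensional subspace of $C^\infty$. There are $\delta,C>0$ such that the solution of (1) satisfies
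$$\sup_{t\ge0}\|u(t)\|\le C\|f\|_1\tag{2}$$
for all $|\lambda|\le\delta$ and all $f\in H^1$ orthogonal to $\mathcal N_0$.

Conversely, suppose that (2) holds for all $|\lambda|\le\delta$ and all $f\in H^1$, and that the undamped rays in $\{p=0\}$ satisfy (L). Then (G$_0$) holds and $\mathcal N_0=0$.

Assumption (MS) cannot hold at the extreme values of $p$. Condition (G$_\lambda$) can hold at all energies, and it then gives decay.

**Theorem 4.** Assume (G$_\lambda$) for all $\lambda\in\mathbb R$. Then $\bigoplus_\lambda\mathcal N_\lambda$ is a finite-dimensional subspace of $C^\infty$. Let $\Pi$ be the orthogonal projection onto it. For all real $s,k\ge0$,
$$\|U(t)(1-\Pi)\|_{H^{s+k}\to H^s}\le C(1+t)^{-k},\qquad t\ge0.\tag{3}$$
If $\lambda=0$ and $\Pi f=0$, the solution of (1) satisfies
$$\|u(t)-u_\infty\|_s\le C(1+t)^{-k}\|f\|_{s+k+1},$$
where $\mathbf Pu_\infty=-f$ and $\Pi u_\infty=0$.

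This result is sharp in two ways.

(i) If $\chi$ vanishes on a nonempty open set, the norm in (3) is at least $ct^{-k}$ for large $t$.

(ii) Suppose that all undamped rays satisfy (L). If (3) holds for $s=0$, one $k>0$ and some finite-rank orthogonal projection $\Pi$, then (G$_\lambda$) holds for all $\lambda$.

The last theorem gives necessity for smooth forcing at a single frequency. It requires no global assumption on the flow.

**Theorem 5.** Let $n=2$. Suppose that $\{p=0,\ \chi=0\}\subset S^*M$ contains a nonconstant closed orbit $\gamma$ with $\ell_\gamma>0$. Then there is $f\in C^\infty$ such that the solution of (1) with $\lambda=0$ satisfies $\|u(t)\|\ge c\sqrt t$ for some $c>0$ and all large $t$.

Consequently, under (MS) and with $\lambda=0$, the solution is bounded for every smooth $f$ if and only if $\mathcal N_0=0$ and every attracting cycle meets $\{\chi>0\}$.

**Examples.** Take $P=\Lambda^{-1}D_{x_2}-\frac12\cos x_1$ on the flat torus, as in [CWW].

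1. Suppose $\chi>0$ on the three circles $x_1=0$, $x_1=\pi$ and $x_2=0$. Rays satisfy $\dot\xi_1=-\frac12\sin x_1$, $\dot\xi_2=0$ and $\dot x_2=\xi_1^2/|\xi|^3$. An undamped ray with $T_+=\infty$ would have $|\xi_1|\asymp t$ and $\dot x_2\asymp1/t$, so it would cross $x_2=0$. Hence Theorem 4 applies.

2. Let $\chi=\cos^2x_1$. Then $\operatorname{supp}\chi=M$ and $\mathcal N_0=0$. The attracting cycles lie over $x_1=\pm\pi/2$, so Theorem 5 gives unbounded solutions. Thus the hypothesis of [CWW, Theorem 2], which is stated in terms of $\operatorname{supp}\chi$, must be read in terms of $\{\chi>0\}$, as it is in their proof.

### 1.4. Scope and sources of the methods

When $b\not\equiv0$, there is in general a gap between (S) and (N), which we do not close. Under (MS) it occurs only if $s<s_\gamma$ on some free repelling cycle. We make no necessity claim without (L).

Averaged thresholds are familiar from radial estimates [DZ2, Appendix E]. The construction of Lyapunov functions by Hahn–Banach follows Sullivan [Su]. Criteria in terms of bounded orbits go back to Mañé and to Sacker and Sell; see Shvydkoy [Sh] for their use in PDE. The decay proof uses Kato's smoothing argument [K] and an energy hierarchy like that of Dafermos and Rodnianski [DR]. Section 6 uses Lagrangian solutions and a boundary pairing, as in Wang [W].

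## 2. Dynamical lemmas

Identify functions homogeneous of degree zero with functions on $S^*M$. The field $|\xi|H_p$ induces a vector field $V$ on $S^*M$, with flow $\varphi_\tau$. Put
$$a=H_p|\xi|,\qquad c_s=(2s+1)a-2|\xi|b_{\rm sub}.$$
Along a ray, the time $\tau$ defined by $d\tau=dt/|\xi|$ ranges over $\mathbb R$, and
$$\partial_\tau\log|\xi|=a,\qquad\partial_\tau\log w=c_s,\qquad T_\pm=\int_0^{\pm\infty}|\xi|\,d\tau.\tag{4}$$

**Lemma 6.** Let $Z\subset S^*M$ be compact, and let $K$ be the union of the complete orbits contained in $Z$. For a smooth real function $m$, put $I(\tau,y)=\int_0^\tau m(\varphi_{\tau'}y)\,d\tau'$. The following are equivalent.

(i) $\sup_{\tau\le0}I(\tau,y)=\infty$ for every $y\in K$.

(ii) $\int_0^\infty e^{I(\tau,y)}d\tau<\infty$ for every $y\in K$.

(iii) $\int m\,d\mu<0$ for every invariant probability measure $\mu$ on $K$.

(iv) There is a real $\psi\in C^\infty(S^*M)$ with $m+V\psi<0$ on $Z$.

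*Proof.* Integrating (iv) along orbits gives (i) and (ii).

Assume (i). By compactness there is $T$ such that every $y\in K$ has a time $\tau\in[-T,-1]$ with $I(\tau,y)>1$. Concatenating such segments gives $I(-\tau,y)\ge\tau/T-C$ for all $\tau\ge0$. Integrate against $\mu$ and let $\tau\to\infty$ to obtain (iii). Under (ii), every $y\in K$ has a time $\tau\ge1$ with $I(\tau,y)<-1$, and the same argument gives (iii).

Suppose (iv) fails. The affine space $\{(m+V\psi)|_Z\}$ then misses the open cone of strictly negative functions in $C(Z)$. Hahn–Banach gives a probability measure $\mu$ on $Z$ with $\int(m+V\psi)\,d\mu\ge0$ for all $\psi$. Scaling $\psi$ shows that $\int V\psi\,d\mu=0$ for all $\psi$. Thus $\mu$ is invariant, it is supported in $K$, and $\int m\,d\mu\ge0$. So (iii) fails. ∎

Unless stated otherwise, we now take $Z=\{p=b=\sigma(X)=0\}$. The free rays are then the rays over $K$.

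To include the parameter $\varepsilon$, introduce
$$Y=S^*M\times[0,\infty)_\rho,\qquad\widetilde V=V+a\rho\,\partial_\rho,\qquad W(\tau,y)=\exp\int_0^\tau(c_s-2\rho)(\widetilde\varphi_{\tau'}y)\,d\tau',$$
where $\widetilde\varphi$ is the flow of $\widetilde V$. If $y=(z(0),\varepsilon)$ and $|\xi(0)|=1$, then $\rho=\varepsilon|\xi|$ along the orbit, and $W=e^{-2\varepsilon t}w$.

**Lemma 7.** Assume (N). There is $T>0$ such that, for every $y\in K\times[0,\infty)$ and $\tau_0\in\mathbb R$, there is a sequence $(\tau_k)$ with
$$|\tau_{k+1}-\tau_k|\le T,\qquad W(\tau_k,y)\ge2^kW(\tau_0,y).$$

*Proof.* By (N), every such $y$ has a time $\tau$ with $W(\tau,y)>2$. If $\rho$ is large, $\tau=-1$ works. Compactness of the remaining set bounds $|\tau|$ uniformly. Now iterate, using $W(\tau+\tau',y)=W(\tau,y)W(\tau',\widetilde\varphi_\tau y)$. ∎

*Proof of Corollary 2, given Theorem 1.* Here $w=|\xi|^{2s+1}$. Part (ii) is immediate, since $w=1$.

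Let $s>-\frac12$. By (4) and Lemma 6 with $m=a$, condition (S) is equivalent to $T_+<\infty$ on all free rays. It remains to show that (N) implies (S). Assume (N), and suppose that $w\le C$ for $\tau\le0$ on some free ray. Lemma 7 with $\rho=0$ gives $w\le C2^{-k}$ for $\tau\le-kT$. Hence $T_->-\infty$ by (4). Since $|\xi(t)|\le C(1+|t|)$, the function $e^{-2t}w$ is bounded, contradicting (N).

Let $s<-\frac12$. If a ray has a finite endpoint, then $e^{-2\varepsilon t}w\to\infty$ there. So the condition in (iii) implies (N). Conversely, assume (N), and apply Lemma 7 to a free ray with $\rho=0$. The sequence $\tau_k$ is unbounded, so the intervals between consecutive terms cover a half-line. On the $k$th interval, $|\xi|\le C2^{-k/|2s+1|}$. By (4), one endpoint of the ray is finite. ∎

## 3. Proof of the control estimates

We use the following case of **Melin's inequality** [H, §22.3]. Let $D\in\Psi^m$ be self-adjoint with $\sigma(D)\ge0$, and suppose its subprincipal symbol is positive on $\{\sigma(D)=0\}$. Then, for some $c,C>0$,
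$$\langle Du,u\rangle\ge c\|u\|_{(m-1)/2}^2-C\|u\|_{(m-2)/2}^2 .$$

For self-adjoint $G$, put $D_G=\frac12(GB+BG)-\frac i2[P,G]$. Then
$$-\operatorname{Im}\langle(\mathbf P-\omega)u,Gu\rangle=\langle D_Gu,u\rangle+(\operatorname{Im}\omega)\langle Gu,u\rangle.\tag{5}$$

**Proposition 8.** Let $A_1,A_2\in\Psi^0$. Suppose that $c_s+V\psi<0$ on $\{b=\sigma(A_1)=\sigma(A_2)=0\}$. Then there is a self-adjoint $G\in\Psi^{2s+1}$ with $\langle Gu,u\rangle\asymp\|u\|^2_{s+1/2}$ such that, for every $N$,
$$\|u\|_s^2\le\langle D_Gu,u\rangle+C\big(\|A_1u\|_s^2+\|A_2u\|_s^2\big)+C_N\|u\|_{-N}^2 .$$

*Proof.* Take $G=E^*E+\Lambda^{2s}$, where $\sigma(E)=e^{\psi/2}|\xi|^{s+1/2}$. The norm equivalence follows from ellipticity. The operator $D_G\in\Psi^{2s+1}$ has principal symbol $b\,\sigma(G)\ge0$. On $\{b=0\}$ its subprincipal symbol is
$$b_{\rm sub}\sigma(G)-\tfrac12H_p\sigma(G)=-\tfrac12e^\psi|\xi|^{2s}(c_s+V\psi).$$
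By compactness, for large $L$ the operator $D_G+L\sum_jA_j^*\Lambda^{2s}A_j$ has positive subprincipal symbol on all of $\{b=0\}$. Apply Melin's inequality, interpolate the remainder, and multiply $G$ by a constant. ∎

### Proof of Theorem 1(a)

By (S) and Lemma 6 with $m=c_s$, Proposition 8 applies with $A_1=X$ and $A_2=\mathbf P$. Since $G\ge0$, identity (5) gives, for $\operatorname{Im}\omega\ge0$,
$$\|u\|_s^2\le C\|(\mathbf P-\omega)u\|_{s+1}\|u\|_s+C\big(\|Xu\|_s^2+\|\mathbf Pu\|_s^2+\|u\|_{s-1}^2\big).\tag{6}$$
We have $\|\mathbf Pu\|_s\le\|(\mathbf P-\omega)u\|_s+|\omega|\|u\|_s$. So for small $\delta$, (6) implies (E) when $|\omega|\le2\delta$.

In the remaining region $\operatorname{Im}\omega\ge\delta$, and therefore $|p-ib-\omega|\ge\delta$. The elliptic estimate handles bounded $\omega$, and the Neumann series on $H^s$ handles large $\omega$. ∎

### Proof that (N) implies (E) when $b\equiv0$

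We may assume $Z\ne\emptyset$, since otherwise (a) applies. We construct a multiplier which depends on $\operatorname{Im}\omega$ and may change sign. Put
$$\mathcal L=\widetilde V+c_s-2\rho,\qquad\mathcal G=\{g_\infty+g_0:\ g_\infty\in\mathbb R,\ g_0\in C_c^\infty(Y;\mathbb R)\}.$$
The support of $g_0$ may meet $\rho=0$.

*Step 1: there is $g\in\mathcal G$ with $g_\infty>0$ and $\mathcal Lg\le-2$ on $Z\times[0,\infty)$.*

For $g\in\mathcal G$, the function $(1+\rho)^{-1}\mathcal Lg$ extends continuously to the compact space $Z\times[0,\infty]$, with value $-2g_\infty$ at infinity. It suffices to find $g$ for which this extension is strictly negative.

Suppose there is none. By Hahn–Banach, some probability measure $\nu$ on $Z\times[0,\infty]$ annihilates all these extensions. Taking $g=1$ shows that $\nu$ is not carried by $\{\rho=\infty\}$. Hence $\mu=(1+\rho)^{-1}\nu|_{\rho<\infty}$ is a finite nonzero measure, and $\int\mathcal Lg\,d\mu=0$ for all $g\in C_c^\infty(Y)$.

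For such $g$, the function $g^\tau=W(\tau,\cdot)\,g\circ\widetilde\varphi_\tau$ has compact support and satisfies $\partial_\tau g^\tau=\mathcal Lg^\tau$. Thus $\int g^\tau d\mu=\int g\,d\mu$. It follows that $\operatorname{supp}\mu$ is invariant, so it lies in $K\times[0,\infty)$. Letting $g\uparrow1$ gives
$$\int W(\tau,y)\,d\mu(y)=\mu(Y)\qquad\text{for all }\tau.$$

On the other hand, $\partial_\tau\log W\le C$. Together with Lemma 7, this gives
$$\int_{-kT-1}^{kT}W(\tau,y)\,d\tau\ge e^{-C}2^k,\qquad y\in K\times[0,\infty).$$
Integrating against $\mu$ yields $2kT+1\ge e^{-C}2^k$ for all $k$, a contradiction.

*Step 2: quantization.*

Let $\varepsilon=\operatorname{Im}\omega\in[0,1]$. Let $G^0_\varepsilon$ be a self-adjoint quantization of $g_0(\cdot,\varepsilon|\xi|)|\xi|^{2s+1}$, cut off near $\xi=0$. Put $G_\varepsilon=g_\infty\Lambda^{2s+1}+G_\varepsilon^0$. The family $G_\varepsilon$ is bounded in $\Psi^{2s+1}_{1,0}$. Since $g_0$ has compact support and $B\in\Psi^{-1}$, the families $\varepsilon G^0_\varepsilon$ and $D_{G_\varepsilon}$ are bounded in $\Psi^{2s}_{1,0}$.

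Choose $R$ with $\operatorname{supp}g_0\subset\{\rho<R\}$. Choose a smooth, eventually constant function $\vartheta$ with $\vartheta(\rho)=\rho$ for $\rho\le R$, and $R\le\vartheta(\rho)\le\rho$ for $\rho\ge R$. By the spectral theorem,
$$D_{G_\varepsilon}+\varepsilon G_\varepsilon\ \ge\ D_{G_\varepsilon}+\varepsilon G_\varepsilon^0+g_\infty\Lambda^{2s}\vartheta(\varepsilon\Lambda).$$
The right side is bounded in $\Psi^{2s}_{1,0}$. Modulo a bounded family of order $2s-1$, its symbol is $|\xi|^{2s}e(\cdot,\varepsilon|\xi|)$, where
$$e(\cdot,\rho)=-\tfrac12(\mathcal Lg)(\cdot,\vartheta(\rho)).$$

We have $e\ge1$ on $Z\times[0,\infty)$, and $e$ is independent of $\rho$ for large $\rho$. So $e+L(p^2+|\sigma(X)|^2)\ge\frac12$ on $Y$ for some $L$. Gårding's inequality and (5) now give (6), uniformly for $\varepsilon\in[0,1]$. We conclude as in (a). ∎

The other implication in Theorem 1(c) is a special case of Theorem 1(b), which we prove next.

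## 4. Wave packets and necessity

We use the standard semiclassical calculus [Z].

**Lemma 9.** Let $z(t)$, $t\in J$, be a compact ray segment with $0\in J$, on which $b=0$ and (L) holds. Let $\eta>0$. There are smooth functions $v_h(t)$, semiclassically microlocalized at $z(t)$, such that the following hold uniformly on $J$ as $h\to0$.

(i) $(ih\partial_t-P)v_h=O(h^\infty)$ in $C^\infty(M)$.

(ii) $h^r\|Av_h(t)\|_r\to|\xi(t)|^r|\sigma(A)(z(t))|$ for all $A\in\Psi^0$ and $r\in\mathbb R$.

(iii) $\|(B-hb_{\rm sub}(z(t)))v_h(t)\|\le(\eta+o(1))h$.

*Proof.* Choose a real $\kappa\in C_c^\infty(0,\infty)$ equal to $1$ near $\{|\xi(t)|:t\in J\}$. Put $P_h=\kappa(h\Lambda)P\kappa(h\Lambda)$, and define $B_h$ in the same way. These are self-adjoint, compactly microlocalized semiclassical operators. Near the segment their Weyl symbols are $p+hp_{\rm sub}$ and $b+hb_{\rm sub}$, modulo $O(h^2)$.

Use coordinates near $x(0)$ in which the density is $dx$. For $k\in C_c^\infty(\mathbb R^n)$ of norm one, set
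$$v_h(0)=h^{-n/4}e^{i\xi(0)\cdot(x-x(0))/h}\,k\Big(\frac{x-x(0)}{\sqrt h}\Big),\qquad v_h(t)=e^{-itP_h/h}v_h(0).$$
Egorov's theorem gives the microlocalization, and hence (i) and (ii).

Since $\frac ih[\cdot,\cdot]$ corresponds to the Poisson bracket of Weyl symbols modulo $O(h^2)$, the Weyl symbol of $e^{itP_h/h}B_he^{-itP_h/h}$ near $z(0)$ is
$$b\circ\Phi_t+h\,b_{\rm sub}\circ\Phi_t+h\int_0^t\big(H_{p_{\rm sub}}(b\circ\Phi_{t'})\big)\circ\Phi_{t-t'}\,dt'+O(h^2).$$
As $b\ge0$, we have $db(z(t))=0$. So the integral vanishes at $z(0)$.

Let $Q_t\ge0$ be the quadratic Taylor polynomial of $b\circ\Phi_t$ at $z(0)$. Rescaling phase space by $\sqrt h$ around $z(0)$ and using Taylor's formula, we get
$$h^{-1}\|(B-hb_{\rm sub}(z(t)))v_h(t)\|\longrightarrow\|Q_t^w(y,D_y)k\|_{L^2(\mathbb R^n)}.$$

By (L) and nonnegativity, the kernels of the forms $Q_t$ contain a common Lagrangian subspace. A single metaplectic operator therefore conjugates all the $Q_t^w$ to multiplication by quadratic forms in $y$, with coefficients bounded on $J$. Take a normalized function supported close to $y=0$, transform it back, and approximate it in the Schwartz topology by an element of $C_c^\infty$. This gives $k$ with $\sup_J\|Q_t^wk\|\le\eta$. ∎

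### Proof of Theorem 1(b)

Fix a free ray, $\varepsilon\ge0$ and $\phi\in C_c^\infty(T_-,T_+)$. Apply Lemma 9 on a segment containing $\operatorname{supp}\phi$, and put $u_h=\phi v_h$.

The unitary transform $u\mapsto(2\pi h)^{-1/2}\int e^{i\lambda t/h}u(t)\,dt$ turns $ih\partial_t$ into $\lambda$. For $|\lambda|\le\delta$, apply (E) with $\omega=\lambda+ih\varepsilon$. For $|\lambda|>\delta$, use $1\le|\lambda|/\delta$. Plancherel's theorem gives
$$\int\|u_h\|_s^2\,dt\le C\int\Big(\|(\mathbf P-ih\partial_t-ih\varepsilon)u_h\|_{s+1}^2+\|Xu_h\|_s^2+\|u_h\|_{s-1}^2+\|h\partial_tu_h\|_s^2\Big)dt,$$
where $C$ depends only on the constants in (E).

The last three terms are $o(h^{-2s})$ by Lemma 9, because $p=\sigma(X)=0$ on the ray. Also,
$$(\mathbf P-ih\partial_t-ih\varepsilon)u_h=-ih\big(\phi'+(\varepsilon+b_{\rm sub})\phi\big)v_h-i\phi\,(B-hb_{\rm sub})v_h+O(h^\infty),$$
with $b_{\rm sub}$ evaluated at $z(t)$. By Lemma 9(iii) and frequency localization, the second term has $H^{s+1}$ norm at most $C_\phi(\eta+o(1))h^{-s}$. Multiply the inequality by $h^{2s}$, let $h\to0$, and then let $\eta\to0$. We obtain
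$$\int|\phi|^2|\xi|^{2s}dt\le C\int|\phi'+(\varepsilon+b_{\rm sub})\phi|^2|\xi|^{2s+2}dt .$$

Substitute $\phi=\zeta\exp(-\varepsilon t-\int_0^tb_{\rm sub})$ and change to the variable $\tau$. With $W=e^{-2\varepsilon t}w$, this becomes
$$\int_{\mathbb R}|\zeta|^2W\,d\tau\le C\int_{\mathbb R}|\partial_\tau\zeta|^2W\,d\tau,\qquad\zeta\in C_c^\infty(\mathbb R).$$
If $W$ were bounded, the inequality would extend to all $\zeta\in H^1(\mathbb R)$. The choice $\zeta=e^{-\beta|\tau|}$ would then give $1\le C\beta^2$ for every $\beta>0$, which is impossible. This proves (N). ∎

## 5. Boundedness and decay

From now on $\mathbf P=P-i\chi$. For $t\ge0$, $U(t)$ is a contraction on $L^2$. For $\operatorname{Im}\omega>0$, the resolvent $R(\omega)=(\mathbf P-\omega)^{-1}$ has norm at most $1/\operatorname{Im}\omega$, and it preserves $C^\infty$ by ellipticity.

Taking imaginary parts shows that, for real $\lambda$,
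$$\mathcal N_\lambda=\ker(P-\lambda)\cap\ker\chi=\ker(\mathbf P^*-\lambda).$$
So these spaces are mutually orthogonal, and the orthogonal projections $\Pi_\lambda$ onto them commute with $\mathbf P$. Moreover, $\mathcal N_\lambda^\perp$ is the closure of the range of $\mathbf P-\lambda$. Checking separately on the kernel and on the range gives
$$-i\varepsilon R(\lambda+i\varepsilon)\to\Pi_\lambda\quad\text{strongly as }\varepsilon\downarrow0.\tag{7}$$

**Lemma 10.** Assume (G$_\lambda$). Then $\mathcal N_\lambda$ is a finite-dimensional subspace of $C^\infty$. The operators $R(\omega)(1-\Pi_\lambda):H^1\to L^2$ are uniformly bounded for $\omega$ near $\lambda$ with $\operatorname{Im}\omega>0$. There is no other real eigenvalue near $\lambda$.

*Proof.* By Corollary 2, (E) holds for $\mathbf P-\lambda$ with $X=0$ and every $s\ge0$. Apply it to $\varepsilon R(\lambda+i\varepsilon)f$ with $f$ smooth, and use (7). This gives $\|\Pi_\lambda f\|_s\le C_s\|f\|$ for every $s\geq 0$. So $\Pi_\lambda$ is a smoothing projection, and hence has finite rank.

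Suppose the resolvent bound fails. Then there are $\omega_j\to\lambda$ and smooth $u_j\perp\mathcal N_\lambda$ with $\|u_j\|=1$ and $\|(\mathbf P-\omega_j)u_j\|_1\to0$. By (E) with $s=0$, $\|u_j\|_{-1}$ is bounded below. A weak limit point is therefore a nonzero element of $\mathcal N_\lambda\cap\mathcal N_\lambda^\perp$, a contradiction.

Let $\lambda'$ be real and close to $\lambda$, and let $f\in H^1\cap\mathcal N_\lambda^\perp$. A weak limit of $R(\lambda'+i\varepsilon)f$ gives
$$(\mathbf P-\lambda')v=f,\qquad\|v\|\le C\|f\|_1.\tag{8}$$
Thus $\mathcal N_{\lambda'}$ is orthogonal to a dense subspace of $\mathcal N_\lambda^\perp$. For $\lambda'\ne\lambda$ this forces $\mathcal N_{\lambda'}=0$. ∎

### Proof of Theorem 3

If $(\mathbf P-\lambda)v=f$, the solution of (1) is $U(t)v-e^{-i\lambda t}v$. So (2) follows from (8).

Conversely, the solution of (1) satisfies
$$R(\lambda+i\varepsilon)f=-\varepsilon\int_0^\infty e^{i\lambda t-\varepsilon t}u(t)\,dt .$$
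Hence (2) for all $f$ implies $\|v\|\le C\|(\mathbf P-\omega)v\|_1$ for smooth $v$, $|\operatorname{Re}\omega|\le\delta$ and $\operatorname{Im}\omega>0$. By continuity this also holds for $\operatorname{Im}\omega=0$. Corollary 2 now gives (G$_0$). Finally, for $\lambda=0$,
$$\langle u(t),v\rangle=-it\langle f,v\rangle,\qquad v\in\mathcal N_0.\tag{9}$$
So boundedness for all smooth $f$ forces $\mathcal N_0=0$. ∎

### Proof of Theorem 4

Cover a large compact real interval by finitely many of the neighborhoods in Lemma 10. This proves the assertion about eigenfunctions. It also shows that $R(\omega)(1-\Pi):H^1\to L^2$ is uniformly bounded on the whole upper half-plane.

*Step 1: an integrated estimate.* Put $A=\Lambda^{-1}(1-\Pi)$. We claim that
$$\int_0^\infty\|AU(t)v\|^2dt\le C\|v\|^2.\tag{10}$$
For $F\in C_c((0,\infty);L^2)$ and $t\in\mathbb R$, set $y(t)=\int_t^\infty U(t'-t)^*A^*F(t')\,dt'$. The map $e^{\varepsilon t}F\mapsto e^{\varepsilon t}Ay$ is a Fourier multiplier in $t$, of norm at most $\sup_\lambda\|AR(\lambda+i\varepsilon)A^*\|\le C$. Letting $\varepsilon\downarrow0$ gives $\|Ay\|_{L^2_{t,x}}\le C\|F\|_{L^2_{t,x}}$.

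Since
$$\partial_t\|y\|^2=2\langle\chi y,y\rangle-2\operatorname{Re}\langle F,Ay\rangle$$
and $y$ vanishes for large $t$, we get $\|y(0)\|^2\le C\|F\|^2_{L^2_{t,x}}$. The identity $\int_0^\infty\langle AU(t)v,F(t)\rangle dt=\langle v,y(0)\rangle$ proves (10).

*Step 2: decay.* Apply Lemma 6 with $Z=\{\chi=0\}\subset S^*M$ and $m=a$. It gives $\psi$ with $a+V\psi<0$ on this set. For every $s>-\frac12$, Proposition 8 then applies with $(2s+1)\psi$ and $A_1=A_2=0$.

Let $v$ be smooth with $\Pi v=0$. By (5),
$$\partial_t\langle GU(t)v,U(t)v\rangle=-2\langle D_GU(t)v,U(t)v\rangle\le-2\|U(t)v\|_s^2+C\|U(t)v\|_{-1}^2 .$$
Integrating and using (10), we obtain
$$\sup_{t\ge0}\|U(t)v\|_{s+1/2}^2+\int_0^\infty\|U(t)v\|_s^2\,dt\le C\|v\|_{s+1/2}^2 .$$
In particular, $U(t)(1-\Pi)$ is uniformly bounded on $H^r$ for every $r>0$, as well as on $L^2$. For $s\ge0$ it follows that
$$t\|U(t)v\|_s^2\le C\int_0^t\|U(t')v\|_s^2\,dt'\le C\|v\|_{s+1/2}^2 .$$
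This is (3) for $k=\frac12$. Writing $U(t)=U(t/j)^j$ gives $k=j/2$, and interpolation gives every $k\ge0$.

If $f\in H^{s+k+1}$ and $\Pi f=0$, then (E) and the resolvent bound give $\|R(i\varepsilon)f\|_{s+k}\le C\|f\|_{s+k+1}$. Let $-u_\infty$ be a weak limit point as $\varepsilon\downarrow0$. Then $u(t)-u_\infty=-U(t)u_\infty$, and (3) gives the convergence rate.

*Step 3: sharpness.* Take a ray segment $0\le t\le T$ on which $\chi=0$ and (L) holds, with $|\xi(0)|=1$. By Lemma 9 and Duhamel's formula,
$$\|U(T/h)v_h(0)-v_h(T)\|\le\eta T+o(1).$$
Since $v_h(0)$ tends weakly to zero, $\Pi v_h(0)\to0$ for any finite-rank $\Pi$. Choosing $\eta=1/(4T)$, we get, for small $h$,
$$|\langle U(T/h)(1-\Pi)v_h(0),v_h(T)\rangle|\ge\tfrac12.\tag{11}$$

For (i), use a short segment over the open set where $\chi=0$. Since $\|v_h(0)\|_{s+k}\|v_h(T)\|_{-s}\le Ch^{-k}$, inequality (11) gives the lower bound at time $t=T/h$.

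For (ii), suppose that an undamped ray has $T_+=\infty$. Then (11) is available for every $T$. Combining it with (3) and $\|v_h(0)\|_k\sim h^{-k}$ gives $\frac12\le CT^{-k}$, with $C$ independent of $T$. This is impossible for large $T$. ∎

## 6. Proof of Theorem 5

Let $\Gamma$ be the conic Lagrangian over $\gamma$. We use the following standard facts about Lagrangian distributions in dimension two [H, §§25.1–25.2].

- $I^m(M,\Gamma)\subset B^{-m-1/2}_{2,\infty}$.
- Suppose $A\in\Psi^0$ has principal symbol vanishing on $\Gamma$, and $v\in I^m$. Then $Av\in I^{m-1}$, with principal symbol $(i^{-1}\mathcal L_{H_{\sigma(A)}}+\sigma_{\rm sub}(A))\sigma(v)$. Here $\mathcal L_H$ is the Lie derivative. This is [H, Theorem 25.2.4].

*Step 1: a Lagrangian solution of $\mathbf P^*v\in C^\infty$.*

Let $\theta\in\mathbb R/T_\gamma\mathbb Z$ be the flow time of $V$ on $\gamma$. Let $\bar a=\ell_\gamma/T_\gamma>0$ be the mean of $a$, and put $r=\log|\xi|-\int_0^\theta(a-\bar a)$. On $\Gamma$,
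$$|\xi|H_p=\partial_\theta+\bar a\partial_r .$$
So the density $|\xi|\,d\theta\,dr$ is $H_p$-invariant. Trivialize the symbol bundle by its square root and a smooth unit section of the Maslov bundle independent of $r$. Symbols of $I^{-j}$ then become functions whose derivatives of all orders are $O(e^{-jr})$ for $r\ge0$.

Since $\chi\ge0$ vanishes on $\Gamma$, so does $d\chi$. Hence the transport operator of $\mathbf P^*=P+i\chi$ is
$$(i|\xi|)^{-1}\mathcal T,\qquad\mathcal T=\partial_\theta+\bar a\partial_r+i\beta(\theta),$$
with $\beta$ real. If $\bar\beta$ is the mean of $\beta$, the function
$$\alpha_0=\exp\Big(-i\bar\beta r/\bar a-i\int_0^\theta(\beta-\bar\beta)\Big)$$
has modulus one and satisfies $\mathcal T\alpha_0=0$. For a symbol $q$ of order $-j<0$, the equation $\mathcal T\alpha=q$ has the solution
$$\alpha(\theta,r)=-\int_0^\infty e^{i\int_0^\tau\beta(\theta+\tau')d\tau'}q(\theta+\tau,r+\bar a\tau)\,d\tau,$$
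which also has order $-j$. Successive corrections and asymptotic summation give $v\in I^0$ with principal symbol $\alpha_0$ and $\mathbf P^*v\in C^\infty$.

We have $v\in H^{-1}$. The transport formula for $\chi$ shows that $\chi v\in I^{-2}\subset H^1$. Hence $Pv\in H^1$ as well.

*Step 2: negative flux.*

Choose a real $\kappa\in C_c^\infty(\mathbb R)$ equal to $1$ near $[0,4]$, and put $\Theta_h=\kappa(h\Lambda)$. Then
$$\operatorname{Im}\langle Pv,v\rangle=\lim_{h\to0}\big\langle\tfrac i2[P,\Theta_h]v,v\big\rangle .$$
For $e\in C_c^\infty(T^*M\setminus0)$ we have
$$h\langle\operatorname{Op}_h(e)v,v\rangle\to c_0\int_\Gamma e\,|\xi|\,d\theta\,dr,$$
with a constant $c_0>0$. This follows from Plancherel's theorem and the microlocal representation $\hat v(\xi)=e^{-iH(\xi)}\tilde\alpha(\xi)$, where $\Gamma=\{(H'(\xi),\xi)\}$. In that representation $|\tilde\alpha|^2d\xi$ is, to leading order, a fixed multiple of $|\sigma(v)|^2$. Therefore
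$$\operatorname{Im}\langle Pv,v\rangle=\frac{c_0}2\int_\Gamma(\partial_\theta+\bar a\partial_r)\kappa(|\xi|)\,d\theta\,dr=-\frac{c_0\ell_\gamma}2<0 .$$
Since $P$ is symmetric, this number does not change when a smooth function is added to $v$.

For $E=1-\Theta_h$ we have
$$\operatorname{Re}\langle\chi Ev,Ev\rangle=\operatorname{Re}\langle\chi v,E^2v\rangle-\tfrac12\langle[E,[E,\chi]]v,v\rangle .$$
The first term tends to zero as $h\to0$, because $E^2v\to0$ in $H^{-1}$. The double commutator is $O(h^2)$ and is microlocalized at frequency $\asymp h^{-1}$, so the second term is $O(h)$.

Replace $v$ by $Ev$ for one sufficiently small $h$, and set $f=\mathbf P^*v\in C^\infty$. We obtain
$$\operatorname{Im}\langle f,v\rangle=\operatorname{Im}\langle Pv,v\rangle+\operatorname{Re}\langle\chi v,v\rangle=:-2d<0.\tag{12}$$

*Step 3: frequency grows at most linearly.*

Fix $A_0>\max|a|$. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0\le A_0ht\le1$, put $E_t=\zeta(h\Lambda-A_0ht)$ and $y=U(t)f$. Then
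$$\partial_t\|E_ty\|^2=\big\langle\big(\partial_t(E_t^2)+i[P,E_t^2]\big)y,y\big\rangle-2\langle\chi E_ty,E_ty\rangle-\langle[E_t,[E_t,\chi]]y,y\rangle .$$
The first operator is $h$ times a compactly microlocalized semiclassical operator with principal symbol $(a-A_0)(\zeta^2)'(|\xi|-A_0ht)\le0$. By the sharp Gårding inequality it is at most $Ch^2$. The second term is nonpositive, and the third is $O(h^2)$. Since $\|E_0f\|\le h\|f\|_1$, we get
$$\|E_tU(t)f\|\le Ch(1+t)^{1/2}.\tag{13}$$

*Step 4: growth.*

Put $v^h=\Theta_hv$ and
$$r_h=\mathbf P^*v^h-f=[\mathbf P^*,\Theta_h]v+O(h^\infty).$$
Since $v\in B^{-1/2}_{2,\infty}$, we have $\|v^h\|\le Ch^{-1/2}$ and $\|r_h\|\le Ch^{1/2}$. The choice of cutoffs gives $r_h=E_tr_h+O(h^\infty)$.

Let $u(t)=-i\int_0^tU(t')f\,dt'$ be the solution of (1) with $\lambda=0$. For large $T$ take $h=\eta/T$, where $0<\eta\le1/A_0$ will be fixed below. By (13),
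$$|\langle u(t),r_h\rangle|\le C\eta^{3/2}+O(h^\infty),\qquad0\le t\le T .$$
The energy identity $\partial_t\|u\|^2=-2\langle\chi u,u\rangle-2\operatorname{Im}\langle u,f\rangle$ shows that $\int_0^T\operatorname{Im}\langle u,f\rangle\,dt\le0$. Pairing the equation with $v^h$ gives
$$\partial_t\operatorname{Re}\langle u,v^h\rangle=\operatorname{Im}\langle u,f\rangle+\operatorname{Im}\langle u,r_h\rangle+\operatorname{Im}\langle f,v^h\rangle .$$
By (12), the last term tends to $-2d$ as $h\to0$. Fix $\eta$ with $C\eta^{3/2}\le d/2$ and integrate over $[0,T]$. For all large $T$ we obtain $\operatorname{Re}\langle u(T),v^h\rangle\le-dT$, and so
$$\|u(T)\|\ge\frac{dT}{\|v^h\|}\ge c\sqrt T .$$

*Step 5: the equivalence under (MS).*

Necessity follows from this growth bound and from (9). For sufficiency, suppose that every attracting cycle meets the open set $\{\chi>0\}$. Every orbit in $\{p=0\}$ other than a repelling cycle converges to an attracting cycle, and therefore meets $\{\chi>0\}$. So undamped rays of energy zero lie over repelling cycles. There $|\xi|$ decays exponentially in $\tau$, and $T_+<\infty$ by (4). Thus (G$_0$) holds, and Theorem 3 applies. ∎
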